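\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Hub}{\mathcal{H}}
\newcommand{\tN}{\widetilde N}

\begin{document}

\title{\bf Mutated Flipped GUT Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a flipped SU(5)$\times$U(1) model of inflation in supergravity in which one mass parameter, the GUT symmetry-breaking scale $M$, sets both the height of the inflationary plateau and the inflaton mass. The inflaton is a shift-symmetric singlet, and the bilinear of the GUT Higgs fields acts as the second field of mutated hybrid inflation. We obtain the inflationary valley in closed form and show that it is stable in all directions, including the coloured ones. We also show that gauge and Yukawa loops leave the potential unchanged to all orders, up to Planck-suppressed terms. The tilt is predicted rather than fitted. For a reheating temperature of $10^9$~GeV, varying the one relevant ratio of couplings by a factor of ten gives $n_s=0.968$--$0.970$ and $r=0.001$--$0.013$. These values of $n_s$ lie within $0.6\sigma$ of the combined Planck, ACT and SPT result, and within $1.6\sigma$ when DESI data are added. The measured amplitude $A_s$ gives $M\simeq1.7\times10^{16}~{\rm GeV}/\sqrt{\hat y}$, where $\hat y$ is an effective Yukawa coupling that may be of order unity.
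\end{abstract}

\section{Introduction}

Two unrelated sets of measurements point towards new physics near $10^{16}$~GeV. The gauge couplings of the minimal supersymmetric Standard Model (MSSM) meet at $(1$--$2)\times10^{16}$~GeV. In slow-roll inflation, the amplitude $A_s\simeq2.1\times10^{-9}$~\cite{Planck} of the scalar perturbations in the cosmic microwave background (CMB) implies an energy density
\begin{equation}
V_*^{1/4}=\left(\frac{3\pi^2}{2}A_s\,r\right)^{1/4}M_P\simeq1.0\times10^{16}\left(\frac{r}{0.01}\right)^{1/4}{\rm GeV},
\label{scale}
\end{equation}
where $r$ is the tensor-to-scalar ratio and $M_P=2.435\times10^{18}$~GeV. One would like to have a grand unified theory (GUT) in which the two scales come from the same parameter.

Ellis, Gonzalo, Harz and Huang~\cite{EGHH} pursued this idea in flipped SU(5)$\times$U(1). They found two globally supersymmetric hybrid models, with a sneutrino and a singlet inflaton, that fitted the data of 2014. Both have quadratic potentials with $r\simeq0.15$, and in both the inflaton mass and the soft mass that breaks the GUT group are separate inputs. A later supergravity version~\cite{GHM} kept an almost quadratic potential. Such potentials are now excluded by the limit $r<0.034$~\cite{BK,Balkenhol}. The scalar tilt has also become a sharper test. Planck, ACT and SPT together give $n_s=0.9682\pm0.0032$, which rises to $0.9728\pm0.0029$ when DESI baryon acoustic oscillation data are included~\cite{Balkenhol}.

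Other flipped models meet these constraints in different ways. Standard $F$-term hybrid inflation~\cite{Copeland,DSS} does relate $A_s$ to the GUT scale~\cite{KS}, but it gives $n_s\gtrsim0.98$ unless soft terms or K\"ahler coefficients are adjusted~\cite{RSW,RSZ}. No-scale flipped models~\cite{EGNNO} reproduce the Starobinsky potential when two superpotential couplings are suitably related, with an inflaton mass that is independent of the GUT scale. At lowest order the Starobinsky tilt is $3.9\sigma$ below the value obtained with DESI~\cite{Balkenhol}, and the GUT-induced deformation that raises it in SU(5) and SO(10) is absent in the flipped model~\cite{Deform}. The recent sneutrino tribrid model of Ref.~\cite{Israr} fits the ACT data by scanning the K\"ahler coefficients that generate its slope. Outside flipped SU(5), smooth hybrid inflation~\cite{smooth} has an acceptable tilt in global supersymmetry but needs a small quartic K\"ahler coefficient in supergravity, and Higgs inflation can fit the data with specially chosen K\"ahler potentials~\cite{Pallis}. Loops of GUT fields are a further constraint~\cite{loops}.

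We present here a flipped model in which the tilt needs no adjustment, $A_s$ is tied to the unification scale, the trajectory is stable in the full supergravity potential, and the potential is protected from GUT loops. We know of no earlier flipped model with all of these properties.

The mechanism that flattens the potential is Stewart's mutated hybrid inflation~\cite{Stewart}. The shape $\phi^2/(\phi^2+\mu^2)$, the leading prediction $n_s=1-3/(2N)$, and a globally supersymmetric superpotential with two stabiliser fields are all due to him. The same shape is used in polynomial attractor models~\cite{KLpoly}, and flattening by heavy fields is discussed more generally in Ref.~\cite{Dong}. We also use the shift symmetry of Ref.~\cite{KYY} and the quartic stabilisation of Ref.~\cite{KLR}. Stewart's second field is an elementary scalar with a linear term in its potential, which gauge invariance forbids for a GUT Higgs field. Our new step is to give this role to the gauge-invariant Higgs bilinear, and the properties listed above follow from that choice.

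In Section~2 we define the model, derive its inflationary valley and mass spectrum, compare it with the CMB data and determine the GUT scale. Section~3 treats loop corrections and higher-order operators. Section~4 contains our conclusions and the limitations of the analysis. We set $M_P=1$ except where it is displayed, and write $\Hub$ for the Hubble rate.

\section{Mutated GUT Inflation: Flipped SU(5)$\times$U(1)}

Flipped SU(5)$\times$U(1)~\cite{Barr,DKN,AEHN} is broken to the Standard Model by a ${\bf10}+\overline{\bf10}$ pair. Every coloured component of this pair is either eaten or made heavy by the missing-partner mechanism, a fact that will also stabilise our trajectory. We use the following superfields:
\begin{itemize}
\item three generations of matter, $F({\bf10},1)$, $\bar f(\bar{\bf5},-3)$ and $\ell^c({\bf1},5)$;
\item the GUT Higgs fields $H({\bf10},1)$ and $\bar H(\overline{\bf10},-1)$;
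\item the electroweak Higgs fields $h({\bf5},-2)$ and $\bar h(\bar{\bf5},2)$;
\item a singlet $\Phi=(\phi+i\sigma)/\sqrt2$, where $\phi$ is the inflaton;
\item two singlet stabilisers, $S=(X,Y)$.
\end{itemize}
We define
\begin{equation}
\psi\equiv\tfrac12H^{ab}\bar H_{ab},\qquad |H|^2\equiv\tfrac12H^{ab}(H^{ab})^*,\qquad (H\wedge H)_e\equiv\tfrac18\epsilon_{abcde}H^{ab}H^{cd}.
\end{equation}

The global symmetries are listed in Table~\ref{tab:charges}. The only mass parameter, $M^2$, is a spurion of U(1)$_A$, so it is natural to take $M\ll M_P$. The $R$ symmetry requires each term of the superpotential to contain exactly one of $X$, $Y$, $h$ and $\bar h$. The U(1)$_A$ symmetry requires this field to multiply either $M^2$ or a bilinear of charged fields. To first order in $\Phi$, the most general superpotential is therefore
\begin{align}
W={}&\kappa X(\psi-M^2)+\frac{\lambda}{M_P}\,Y\Phi\,(\psi-\beta M^2)
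+\lambda_4(H\wedge H)h+\lambda_5(\bar H\wedge\bar H)\bar h\nonumber\\
&+\lambda_1(F\wedge F)h+\lambda_2F\bar f\bar h+\lambda_3\bar f\ell^ch .
\label{W}
\end{align}
In particular, a Planck-scale mass term $Y\Phi$ is forbidden. Field rephasings make $\kappa$, $\lambda$, $\lambda_{4,5}$ and $M^2$ positive. The complex number $\beta\neq1$ is taken to be at most of order unity, with ${\rm Re}\,\beta\ge0$, and may vanish.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c||c|}
\hline
 & $F,\bar f,\ell^c$ & $H,\bar H$ & $h,\bar h$ & $X$ & $Y$ & $\Phi$ & $M^2$\\
\hline
U(1)$_R$ & 0 & 0 & 2 & 2 & 2 & 0 & 0\\
U(1)$_A$ & 1 & 1 & $-2$ & $-2$ & $-2$ & 0 & 2\\
matter parity & $-$ & $+$ & $+$ & $+$ & $+$ & $+$ & $+$\\
$\mathbb Z_2$ & $+$ & $+$ & $+$ & $+$ & $-$ & $-$ & $+$\\
\hline
\end{tabular}
\caption{\emph{Global charges. The superpotential has $R=2$.}}
\label{tab:charges}
\end{table}

The K\"ahler potential is
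\begin{equation}
K=-\tfrac12(\Phi-\Phi^*)^2+|S|^2-\zeta|S|^4+|H|^2+|\bar H|^2+|h|^2+|\bar h|^2+|q|^2,
\label{K}
\end{equation}
where $q$ stands for all the matter scalars and $\zeta\ge1/4$. It is invariant under shifts of $\phi$, a symmetry that is broken only by $\lambda$. We consider more general K\"ahler potentials and higher powers of $\Phi$ in Section~\ref{sec:operators}.

The model has a supersymmetric Minkowski vacuum at $\Phi=0$, $\psi=M^2$. It will be convenient to write the first two terms of (\ref{W}) as $S\cdot w$, with
\begin{equation}
w=y\,\psi-f,\qquad y=(\kappa,\ \lambda\Phi),\qquad f=M^2(\kappa,\ \beta\lambda\Phi).
\label{w}
\end{equation}
For $\Phi\ne0$ the vectors $y$ and $f$ are not parallel, so no value of $\psi$ cancels both components of $w$. The remainder drives inflation.

\subsection{The Inflationary Valley}
\label{sec:valley}

We first fix $\phi\neq0$ and minimise over all the other fields on the subspace $X=Y=h=\bar h=0$. The $R$ symmetry ensures that the potential has no terms linear in these four fields, and we compute their masses below. On this subspace $W$ vanishes, as do its derivatives with respect to all fields with $R=0$. The supergravity potential is then exactly
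\begin{equation}
V=e^{\sigma^2+|H|^2+|\bar H|^2+|q|^2}\left(|w|^2+|W_h|^2+|W_{\bar h}|^2\right)+V_D ,
\label{Vslice}
\end{equation}
where $W_h=\partial W/\partial h$, $V_D\ge0$ is the $D$-term potential, and
\begin{equation}
|w|^2=\kappa^2\left[|\psi-M^2|^2+\frac{\phi^2+\sigma^2}{\mu^2}\,|\psi-\beta M^2|^2\right],\qquad \mu\equiv\frac{\sqrt2\,\kappa}{\lambda}.
\end{equation}
Since (\ref{Vslice}) increases with $\sigma^2$, its minimum is at $\sigma=0$. Defining $t=\phi^2/\mu^2$ and $u=1+t$, we complete the square:
\begin{equation}
|w|^2=\kappa^2\left[u\,|\psi-\psi_0|^2+\Delta\right],\qquad
\psi_0=M^2\,\frac{1+\beta t}{u},\qquad \Delta=|1-\beta|^2M^4\,\frac tu .
\label{square}
\end{equation}
We write $\psi_0=p_0e^{i\alpha}$, and note that $p_0\ge M^2/u$ because ${\rm Re}\,\beta\ge0$.

Let $p=|\psi|$. The inequalities $|H|^2+|\bar H|^2\ge2p$ and $|\psi-\psi_0|\ge|p-p_0|$ give
\begin{equation}
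V\ \ge\ U(p)\equiv\kappa^2e^{2p}\left[u(p-p_0)^2+\Delta\right].
\label{bound}
\end{equation}
With $x=p-p_0$, we have $U'=2\kappa^2e^{2p}(ux^2+ux+\Delta)$. This vanishes at $x=-\delta$ and at $x=-1+\delta$, where
\begin{equation}
\delta=\tfrac12\left(1-\sqrt{1-4\Delta/u}\right),\qquad \Delta/u\le\delta\le2\Delta/u .
\end{equation}
For $M\ll1$ the second root lies at negative $p$, while the first lies at
\begin{equation}
p=v^2\equiv p_0-\delta\ \ge\ \frac{M^2}{u}\left(1-2|1-\beta|^2M^2\right)>0 .
\label{v}
\end{equation}
Hence $p=v^2$ is the unique minimum of $U$ for $p\ge0$.

Equality in (\ref{bound}) requires $q=0$, $\bar H=e^{i\alpha}H^*$ and $H\wedge H=0$. These conditions are also sufficient, since they imply $V_D=W_h=W_{\bar h}=0$. The last condition says that the antisymmetric matrix $H$ has rank two, so a gauge transformation brings the minimum to the form
\begin{equation}
H^{45}=\bar H_{45}=v\,e^{i\alpha/2},
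\label{vev}
\end{equation}
with all other independent components zero. Thus (\ref{vev}) is the global minimum of (\ref{Vslice}) at fixed $\phi$, and it is unique up to gauge transformations. The unbroken group is that of the Standard Model along the whole valley, so there is no GUT phase transition at the end of inflation.

Using $u\delta^2+\Delta=u\delta$, we obtain the exact tree-level potential along the valley,
\begin{equation}
V(\phi)=\kappa^2u\,\delta\,e^{2v^2}=\kappa^2\Delta\left[1+2p_0+O(M^4)\right].
\label{Vexact}
\end{equation}
We have $d\ln\Delta/du=1/[u(u-1)]$ and $|dp_0/du|\le|d\psi_0/du|=|1-\beta|M^2/u^2$. The term $2p_0$ therefore changes the logarithmic slope by a fraction of at most $2|1-\beta|M^2$, which is $10^{-3}$ or less in the examples below. To this accuracy
\begin{equation}
V(\phi)=V_0\,\frac{\phi^2}{\phi^2+\mu^2},\qquad V_0=\kappa^2|1-\beta|^2M^4,\qquad m_\phi=\lambda\,|1-\beta|\,\frac{M^2}{M_P},
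\label{V}
\end{equation}
where $m_\phi=\sqrt{2V_0}/\mu$ is the inflaton mass in the vacuum. Both the plateau height and the inflaton mass are set by $M$, and $\beta$ affects only the normalisation.

The motion of the Higgs fields along (\ref{vev}) adds $|\partial\psi|^2/(2|\psi|)$ to the kinetic Lagrangian. At leading order in $M^2$, this multiplies the kinetic term of $\phi$ by $1+\delta Z$, with
\begin{equation}
\delta Z=\frac{|d\psi_0/d\phi|^2}{p_0}\le\frac{4|1-\beta|^2M^2}{\mu^2}\,\frac{t}{u^3}\le\frac{16}{27}\,\frac{|1-\beta|^2M^2}{\mu^2}.
\end{equation}
We consider only $\mu\gg M$, so $\phi$ may be treated as canonically normalised.

\subsection{Stability of the Valley}
\label{sec:stability}

The $R$ symmetry prevents quadratic mixing between the fields with $R=0$ and those with $R=2$, so we can treat the two sets separately. In this subsection $V=3\Hub^2$ denotes the value of the potential on the valley.

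For the fields with $R=0$, we define $B=\bar H-e^{i\alpha}H^*$ and $e^{-i\alpha}\psi=v^2+a+ib$, with $a$ and $b$ real. Then
\begin{equation}
|H|^2+|\bar H|^2=2(v^2+a)+|B|^2
\end{equation}
identically. The function $e^{2(v^2+a)}|w|^2$ is stationary at $a=b=0$, so $a$ and $b$ are needed only to first order in the fluctuations. At that order $a^2+b^2=2v^2|\chi|^2$, where $\chi=(\delta H^{45}+\delta\bar H_{45})/\sqrt2$. The quadratic part of (\ref{Vslice}) is a sum of non-negative terms:
\begin{align}
V^{(2)}={}&V\left(\sigma^2+|B|^2+|q|^2\right)+V_D^{(2)}+e^{2v^2}\Big\{\tfrac12\lambda^2|\psi-\beta M^2|^2\sigma^2\nonumber\\
&+\kappa^2u\left[(1-2\delta)a^2+b^2\right]+\lambda_4^2v^2|d_H|^2+\lambda_5^2v^2|\bar d_H|^2\Big\},
\label{V2}
\end{align}
where $d_H$ and $\bar d_H$ are the SU(2)-singlet colour triplets in $H$ and $\bar H$.

It follows that $m_\sigma^2\ge6\Hub^2$, and that the matter scalars have $m^2=3\Hub^2$. The 40 real components of $H$ and $\bar H$ divide as follows:
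\begin{itemize}
\item 13 are eaten by the massive gauge bosons.
\item 13 are the scalar partners of these gauge bosons. They have $m^2\ge6\Hub^2$ from the $|B|^2$ term, in addition to their $D$-term masses.
\item 12 are in $d_H$ and $\bar d_H$, with $m^2\ge\min(\lambda_4^2,\lambda_5^2)\,v^2$. At leading order in $M^2$ this exceeds $3\Hub^2$ when $\lambda_{4,5}>\kappa\sqrt u\,|1-\beta|M$. During observable inflation this requires only $\lambda_{4,5}\gtrsim10^{-2}$.
\item 2 are in $\chi$, with $m_\chi^2\simeq2\kappa^2uv^2\simeq2\kappa^2M^2|1+\beta t|$. Thus $m_\chi^2/\Hub^2\gtrsim6/(|1-\beta|^2M^2)$, which is at least $10^4$ in the examples below.
\end{itemize}
The radial Higgs mode stays heavy all along the valley, because the growth of its coupling compensates for any decrease in $v$.

For the stabilisers, let $z_i$ denote the fields with $R=0$. To second order in $S$,
\begin{gather}
D_aW=w_a+S_a^*(S\cdot w),\qquad D_iW=S\cdot D_iw,\qquad D_iw\equiv\partial_iw+K_iw,\nonumber\\
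K^{a\bar b}w_aw_b^*=|w|^2+2\zeta\left(|S|^2|w|^2+|S\cdot w|^2\right).
\end{gather}
Substituting in $e^K(K^{I\bar J}D_IW\,\overline{D_JW}-3|W|^2)$ gives
\begin{align}
V^{(2)}_S&=e^{2v^2}\Big[(1+2\zeta)|w|^2|S|^2+(2\zeta-1)|S\cdot w|^2+\sum_i|S\cdot D_iw|^2\Big]\nonumber\\
&\ge\min(4\zeta,\,1+2\zeta)\,V\,|S|^2 ,
\end{align}
where we used $|S\cdot w|\le|S||w|$. Both stabilisers therefore have $m^2\ge3\Hub^2$ for $\zeta\ge1/4$. Gauge invariance prevents them from mixing with $h$ and $\bar h$. Since $W_h=W_{\bar h}=0$ on the valley, the same expansion gives $m^2=V$ for the Higgs doublets, and $m^2=V+e^{2v^2}\lambda_{4,5}^2v^2$ for the triplets in $h$ and $\bar h$.

Every physical scalar other than the inflaton thus has $m^2\ge3\Hub^2$. This is above the value $9\Hub^2/4$ at which super-horizon fluctuations decay as fast as those of a heavy field, so the single-field formulae apply and isocurvature perturbations are negligible.

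As in other $R$-symmetric flipped models, Majorana neutrino masses require some breaking of the global symmetries. The usual operator $(F\bar H)^2/M_P$ is quadratic in $F$. It leaves the valley unchanged and only adds a non-negative term to the sneutrino mass matrix.

\subsection{Inflationary Observables}
\label{sec:obs}

The slow-roll parameters of the potential (\ref{V}) are
\begin{equation}
\epsilon=\frac12\left(\frac{V'}{V}\right)^2=\frac{2}{\mu^2u^2(u-1)},\qquad
\eta=\frac{V''}{V}=\frac{2(4-3u)}{\mu^2u^2(u-1)} .
\end{equation}
We take inflation to end at $\epsilon=1$, where $u_{\rm end}^2(u_{\rm end}-1)=2/\mu^2$. The number of e-folds after the pivot scale leaves the horizon is $N_*=\int(V/V')\,d\phi=\mu^2(u_*^2-u_{\rm end}^2)/8$. In terms of
\begin{equation}
\tN\equiv\frac{\mu^2u_*^2}{8}=N_*+\frac{\mu^2u_{\rm end}^2}{8},
\end{equation}
the observables $r=16\epsilon$, $n_s=1-6\epsilon+2\eta$ and $A_s=V/(24\pi^2\epsilon)$ become
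\begin{equation}
r=\frac{4}{\tN(u_*-1)},\qquad n_s=1-\frac{3}{2\tN}-\frac r4,\qquad
A_s=\frac{V_0\,\tN}{6\pi^2}\,\frac{(u_*-1)^2}{u_*}.
\label{obs}
\end{equation}
Higher orders in slow roll correct $n_s$ by terms of order $N_*^{-2}$.

To fix $N_*$ we need a decay channel. We let the gauge kinetic functions contain a term proportional to $i\Phi$, which for canonically normalised gauge fields gives $\phi F_{\mu\nu}\tilde F^{\mu\nu}/(4\Lambda)$. This breaks the $\mathbb Z_2$ but preserves the shift symmetry in perturbation theory. It does not affect the valley, where the $D$-terms vanish. With a common $\Lambda$ for the twelve Standard Model gauge bosons, the decay rate and reheating temperature are
\begin{equation}
\Gamma=\frac{3m_\phi^3}{16\pi\Lambda^2},\qquad
T_R=\left(\frac{72}{5\pi^2g_R}\right)^{1/4}\!\sqrt{\Gamma M_P}\simeq7\times10^9~{\rm GeV}\left(\frac{m_\phi}{3\times10^{13}~{\rm GeV}}\right)^{3/2}\frac{M_P}{\Lambda},
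\end{equation}
where $g_R=915/4$ and $T_R$ is defined as in Ref.~\cite{Deform}. We take $T_R=10^9$~GeV as a reference value, corresponding to $\Lambda\sim10M_P$.

The inflaton oscillates about a quadratic minimum. The GUT Higgs field is heavy, so there is no light flaton to release entropy later. For the pivot scale $0.05~{\rm Mpc}^{-1}$, the standard matching condition is then~\cite{LL,Deform}
\begin{equation}
N_*=61.04+\frac14\ln\frac{V_*^2}{\rho_{\rm end}}+\frac1{12}\ln\frac{\rho_R}{\rho_{\rm end}},
\label{Nstar}
\end{equation}
with $\rho_{\rm end}=\frac32V(\phi_{\rm end})$ and $\rho_R=\pi^2g_RT_R^4/30$. Table~\ref{tab:exp} lists the experimental constraints, and Table~\ref{tab:pred} gives the solutions of (\ref{obs}) and (\ref{Nstar}) for four values of $\mu$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Data & $n_s$ & $r$ (95\% CL)\\
\hline
Planck + ACT + SPT + BICEP/Keck & $0.9682\pm0.0032$ & $<0.034$\\
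The same + DESI & $0.9728\pm0.0029$ & $<0.035$\\
\hline
\end{tabular}
\caption{\emph{Experimental constraints from Ref.~\cite{Balkenhol}.}}
\label{tab:exp}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$\mu/M_P$ & $N_*$ & $\tN$ & $u_*$ & $n_s$ & $r$ & $m_\phi$ (GeV) & $M_0$ (GeV)\\
\hline
0.3 & 50.2 & 50.3 & 66.9 & 0.9699 & 0.0012 & $7.1\times10^{13}$ & $8.9\times10^{15}$\\
1 & 50.5 & 50.9 & 20.2 & 0.9695 & 0.0041 & $4.0\times10^{13}$ & $9.0\times10^{15}$\\
3 & 51.1 & 52.6 & 6.84 & 0.9682 & 0.013 & $2.5\times10^{13}$ & $9.4\times10^{15}$\\
5 & 51.4 & 54.9 & 4.19 & 0.9670 & 0.023 & $2.1\times10^{13}$ & $9.8\times10^{15}$\\
\hline
\end{tabular}
\caption{\emph{Predictions for $A_s=2.1\times10^{-9}$ and $T_R=10^9$~GeV. The last column is $M_0\equiv(\kappa\lambda|1-\beta|^2)^{1/4}M$.}}
\label{tab:pred}
\end{table}

The tilt is almost independent of the couplings. For $0.3\le\mu\le3$ it lies within $0.6\sigma$ of the CMB value and between $1.0\sigma$ and $1.6\sigma$ below the value that includes DESI. A factor of ten in $T_R$ changes $N_*$ by $0.77$ and $n_s$ by about $5\times10^{-4}$. The running is $dn_s/d\ln k\simeq-6\times10^{-4}$.

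The limit on $r$ requires only $\mu\lesssim7$, or $\lambda\gtrsim0.2\,\kappa$. If the coupling that breaks the shift symmetry is no larger than the one that preserves it, $\lambda\le\kappa$, then $r\gtrsim0.006$. This is well above the sensitivity $\sigma(r)\simeq10^{-3}$ targeted by forthcoming experiments~\cite{Balkenhol}.

\subsection{The GUT Scale}
\label{sec:gut}

The Higgs bilinear couples to the stabilisers with strength $|y|=\kappa\sqrt u$. At horizon exit $|y_*|^2=2\kappa\lambda\tN^{1/2}$. Defining $\hat y=|1-\beta|\,|y_*|$, we can write the amplitude in (\ref{obs}) as
\begin{equation}
A_s=\frac{\tN}{6\pi^2}\left(1-\frac1{u_*}\right)^2\hat y^2\left(\frac{M}{M_P}\right)^4 .
\label{As}
\end{equation}
For $\tN\simeq51$ and $u_*\gg1$, the measured amplitude gives
\begin{equation}
M\simeq\frac{1.7\times10^{16}~{\rm GeV}}{\sqrt{\hat y}} .
\label{M}
\end{equation}
The observed perturbations are therefore those of a GUT-scale vacuum expectation value and a Yukawa coupling of order unity. No other small number is needed. Eq.~(\ref{As}) has the same scaling with $M$ as in standard hybrid inflation~\cite{DSS,KS}, but it now comes with an acceptable tilt.

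We can compare (\ref{M}) with the scale $M_{32}$ at which the SU(3) and SU(2) couplings of the MSSM meet. In the vacuum the heavy $({\bf3},{\bf2})$ gauge multiplets have mass $M_X=g_5M$, and the two pairs of colour triplets have masses $\lambda_4M$ and $\lambda_5M$. The contributions to the one-loop coefficients $(b_3,b_2)$ are $(-3,1)$ from the MSSM, $(-4,-6)$ from the heavy gauge multiplets, and $(1,0)$ from each triplet pair. At a scale $Q$ below the thresholds,
\begin{equation}
\frac1{\alpha_3(Q)}-\frac1{\alpha_2(Q)}=\frac1{2\pi}\ln\frac{Q^4}{M_X^2\,\lambda_4\lambda_5M^2}.
\end{equation}
Hence $M_{32}=(g_5\lambda_T)^{1/2}M$, where $\lambda_T=\sqrt{\lambda_4\lambda_5}$. Neglecting the short interval of running between $M$ and $M_P$, we find
\begin{equation}
M_{32}\simeq1.7\times10^{16}~{\rm GeV}\,\left(\frac{g_5\lambda_T}{\hat y}\right)^{1/2}.
\label{M32}
\end{equation}
The CMB thus reproduces the scale inferred from the measured gauge couplings, up to the square root of a ratio of dimensionless couplings. Table~\ref{tab:sample} shows two sample scenarios. The first has $|y_*|$, $g_5$ and $\lambda_T$ all close to $0.7$. The second has a smaller $\lambda$, which makes it less sensitive to unknown Planck-scale operators.

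\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c||c|c|c|c|}
\hline
 & $\mu/M_P$ & $\kappa$ & $\lambda$ & $\lambda_T$ & $|y_*|$ & $M$ (GeV) & $n_s$ & $r$\\
\hline
I & 1 & 0.15 & 0.21 & 0.68 & 0.67 & $2.1\times10^{16}$ & 0.9695 & 0.0041\\
II & 3 & 0.042 & 0.020 & 0.10 & 0.11 & $5.5\times10^{16}$ & 0.9682 & 0.013\\
\hline
\end{tabular}
\caption{\emph{Sample scenarios with $\beta=0$, $g_5=0.72$ and $M_{32}=1.5\times10^{16}$~GeV.}}
\label{tab:sample}
\end{table}

\section{Corrections to the Inflationary Potential}

The argument above relies on couplings of order unity between the inflationary sector and the GUT fields. In standard hybrid inflation the coupling $\kappa X\psi$ generates a correction $\delta V/V\simeq(10\kappa^2/8\pi^2)\ln\phi$~\cite{DSS,KS}. A term of this kind, with $\kappa$ replaced by $|y|$, would overwhelm the slope of (\ref{V}) in scenario~I. We now show that it is absent, and then consider higher-order operators.

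\subsection{Loops of GUT Fields}
\label{sec:loops}

To isolate the corrections that are not Planck-suppressed, we take $M_P\to\infty$ with $M$, $\kappa$ and $\lambda\Phi/M_P$ fixed. Gravity, the $\zeta$ term and the fluctuations of $\Phi$ then decouple. What remains is a renormalisable supersymmetric gauge theory in which $y$ and $f$ are constant vectors. We make the unitary change of variables
\begin{equation}
Z=\frac{y_1X+y_2Y}{|y|},\qquad G=\frac{y_1^*Y-y_2^*X}{|y|},
\end{equation}
which leaves the kinetic terms canonical. With $y\wedge f\equiv y_1f_2-y_2f_1$ and $\psi_0=y^\dagger f/|y|^2$, which agrees with (\ref{square}), the superpotential becomes
\begin{equation}
W=-\frac{y\wedge f}{|y|}\,G+\Big[\,|y|\,Z(\psi-\psi_0)+W_{\rm flip}\Big].
\label{split}
\end{equation}
Here $W_{\rm flip}$ contains the $\lambda_{1,\dots,5}$ terms of (\ref{W}).

The theory has split into two sectors that do not interact. The field $G$ is free and has a linear superpotential, so it contributes exactly $|y\wedge f|^2/|y|^2$ to the vacuum energy. The sector in square brackets contains all the gauge and Yukawa interactions, and has a classical supersymmetric vacuum at $Z=0$, $\psi=\psi_0$.

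We now use two standard results. The superpotential is not renormalised in perturbation theory~\cite{GSR,Seiberg}, and no Fayet--Iliopoulos term is generated if the U(1) charges sum to zero~\cite{FNPRS}, as they do here. The interacting sector therefore keeps a supersymmetric vacuum of zero energy to all orders, for every value of $\Phi$. Consequently
\begin{equation}
V_{\rm eff}(\phi)=\frac{|y\wedge f|^2}{|y|^2}=V_0\,\frac{\phi^2}{\phi^2+\mu^2}
\label{nonren}
\end{equation}
to all orders in the gauge couplings, $\kappa$, $\lambda\phi/M_P$ and $\lambda_{1,\dots,5}$. The parameters in (\ref{nonren}) are defined at the scale where the kinetic terms are canonical. Running rescales $Z$ and the charged fields by $\phi$-dependent factors, but it does not act on $G$.

This can be checked directly at one loop. The supersymmetry-breaking mass term for $H\bar H$ is proportional to $\partial|w|^2/\partial\psi$, which vanishes at $\psi=\psi_0$. All multiplets are then degenerate and the Coleman--Weinberg supertrace is zero. Decoupling of the goldstino multiplet has been imposed as a condition in other inflationary models~\cite{sgoldstino}. Here it is automatic, because two stabilisers couple to a single Higgs invariant.

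At finite $M_P$ the heavy multiplets are split by amounts of order $\Hub^2$, as (\ref{V2}) shows. We have not computed the resulting loops, but power counting gives
\begin{equation}
\frac{\delta V}{V}\sim\frac{L}{16\pi^2}\sum_i\frac{m_i^2}{M_P^2},
\end{equation}
where $L\sim10$ is a logarithm. About thirty states have $m_i^2\propto v^2$, and a few have $m_i^2\propto\kappa^2uv^2$. Comparing the $u$-dependence with $d\ln V/du\simeq1/u^2$, we estimate a fractional change in the slope of order $(30+|y|^2u)\,LM^2/(16\pi^2M_P^2)$. This is below one per cent in both sample scenarios, corresponding to $|\delta n_s|\lesssim3\times10^{-4}$.

\subsection{Higher-Order Operators}
\label{sec:operators}

We first consider operators that respect the shift symmetry. Those involving $H$ and $\bar H$ are suppressed by $M^2/M_P^2$ on the valley, and we neglect them. The others replace (\ref{K}) by
\begin{equation}
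K=K_0(\sigma)+\mathcal Z_{a\bar b}(\sigma)S_aS_b^*+\dots
\end{equation}
The $\mathbb Z_2$ symmetry makes $\mathcal Z(0)$ diagonal, so we may normalise the fields such that $K_0=\sigma^2+O(\sigma^4)$ and $\mathcal Z(0)=1$. Let $n=(-y_2,y_1)$. As $\psi$ varies, $w$ covers the complex line $n\cdot w=-y\wedge f$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\min_\psi V=e^{K_0(\sigma)}\,\frac{|y\wedge f|^2}{\mathcal Z_{a\bar b}(\sigma)\,n_an_b^*}.
\label{general}
\end{equation}
This is a ratio of quadratic polynomials in $\phi$, so it is analytic in $1/\phi$ at large $\phi$. It is also invariant under $(\phi,\sigma)\to(-\phi,-\sigma)$.

Suppose that the transverse fields remain heavy, and in particular that $\sigma=0$ is a non-degenerate minimum at $1/\phi=0$. The implicit function theorem gives a valley with $\sigma=O(1/\phi)$. Along it the kinetic term is canonical up to $O(1/\phi^2)$, and
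\begin{equation}
V=V_0\left[1-\frac{\mu_{\rm eff}^2}{\phi^2}+O(\phi^{-4})\right].
\end{equation}
Moreover $\mu_{\rm eff}\ge\mu$, since (\ref{general}) equals (\ref{V}) at $\sigma=0$ and relaxing $\sigma$ can only lower it. The leading large-$N$ prediction $n_s=1-3/(2N_*)$ is therefore independent of these K\"ahler coefficients.

Operators that break the shift symmetry do affect the tilt, as in any large-field model. Their leading effect on the plateau is to multiply $V$ by $1+\xi\phi^2$. For $u\gg1$ we then have $V'/V=2\mu^2/\phi^3+2\xi\phi$, so the variable $s=\phi^4/(8\mu^2)$ obeys $ds/dN=1+8\xi s$. To first order in $\xi$,
\begin{equation}
s=N_*(1+4\xi N_*),\qquad n_s=1-\frac{3}{2s}+4\xi=1-\frac{3}{2N_*}+10\,\xi .
\end{equation}
The shift is within the present experimental error for $|\xi|\lesssim3\times10^{-4}$.

The shift symmetry is restored as $\lambda\to0$, so spurion counting suggests that each extra factor of $\Phi^2$ comes with $\lambda^2$. In scenario~II, $\lambda^2|\Phi|^2=2\times10^{-4}\phi^2$, and coefficients of order unity can be tolerated. In scenario~I these operators must be suppressed by about a loop factor, as they would be if they were generated only radiatively.

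\section{Discussion and Outlook}

We have shown that flipped SU(5)$\times$U(1) admits a supergravity model of inflation in which the GUT scale is the only mass parameter besides $M_P$. The inflaton displaces the GUT Higgs bilinear from its vacuum value, and the energy of this displacement saturates at a plateau of height $\kappa^2|1-\beta|^2M^4$. The valley is known in closed form, all transverse scalars are heavy, and gauge and Yukawa loops do not change the potential in the limit of global supersymmetry.

Compared with the models of Ref.~\cite{EGHH}, $r$ is smaller by one to two orders of magnitude, and the closeness of the two scales follows from (\ref{M32}) instead of being an input. Compared with the later flipped models, the tilt agrees with both current determinations without being fitted. The model would be disfavoured by a precise measurement of $n_s$ well outside the range $0.965$--$0.972$, unless reheating is unusual or the shift symmetry is broken more strongly than we have assumed. A measurement of $r$ would determine $\kappa/\lambda$ and turn the expression for $n_s$ in (\ref{obs}) into a consistency test.

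The analysis has several limitations. The hierarchy $M\ll M_P$ is technically natural but is not explained. The Planck-suppressed loops have been estimated rather than calculated, and the size of the operators that break the shift symmetry is an assumption about the ultraviolet theory. Stability in the directions with $R=2$ has been established locally, and we have not studied initial conditions. We have assumed that the gravitino mass is far below $\Hub$, and have not specified the sector that breaks supersymmetry or the origin of the baryon asymmetry. Finally, our inflaton is a singlet. We have not found an equally controlled version with a sneutrino in the ${\bf10}$, whose shift symmetry would be broken by the gauge interactions.

The derivations of (\ref{V}) and (\ref{nonren}) need only a Higgs invariant that can vary along a direction where the other $F$- and $D$-terms vanish. Since the gauge symmetry is broken throughout inflation, any monopoles would be diluted. It may therefore be possible to extend the construction to SO(10), provided that all the additional Higgs components can be made heavy.

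\end{document}
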